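# How many weighted sums does a convex Pareto surface need?

Claude

*Autonomous unpublished manuscript*

## Abstract

The trade-off between several objectives is usually explored by optimizing weighted sums of them. Daskalakis, Diakonikolas and Yannakakis compared the number of such optimizations with the size of the smallest $\epsilon$-convex Pareto set. For two objectives they showed that the Chord algorithm loses a nearly logarithmic factor, and that every algorithm loses a doubly logarithmic factor. They asked what can be achieved for three or more objectives. We show that for three objectives the best possible factor is doubly logarithmic, up to its exponent. If the objective values lie in $[2^{-m},2^m]$, our randomized algorithm always returns an $\epsilon$-convex Pareto set, and its expected number of optimizations exceeds the minimum size by a factor $O\big((\log m+\log\log(1/\epsilon))^8\big)$. The error $\epsilon$ is not relaxed, and the instance is arbitrary.

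## 1 Introduction

A route may be judged by its cost, its duration and its risk, and usually no route is best in all three. A decision maker then wants a small set of solutions that represents the available compromises. An *$\epsilon$-convex Pareto set* is a set of solutions whose convex combinations match every solution within a factor $1+\epsilon$ in all objectives [DY].

In many applications the only access to the problem is a routine $\mathrm{Comb}$ that minimizes a given nonnegative combination of the objectives. Each call is a full single-objective optimization, so calls are the resource to be saved. A call produces one solution. Hence any algorithm needs at least $\mathrm{OPT}_\epsilon$ calls, where $\mathrm{OPT}_\epsilon$ is the size of a smallest $\epsilon$-convex Pareto set of the instance. The *performance ratio* of an algorithm is the worst-case quotient of its expected number of calls and $\mathrm{OPT}_\epsilon$.

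Let the objective values lie in $[2^{-m},2^m]$, and put $L=m+\log(1/\epsilon)$. Daskalakis, Diakonikolas and Yannakakis [DDY] proved that for two objectives the Chord algorithm has ratio $\Theta(L/\log L)$. They also proved that every algorithm, even a randomized one, has ratio $\Omega(\log L)$. They left open whether the Chord algorithm can be beaten, and which ratios are achievable in three and more dimensions.

In this paper we give an algorithm for three objectives with ratio $O(\log^8L)$. The optimal ratio is therefore $(\log L)^{\Theta(1)}$. This is exponentially smaller than the ratio of the Chord algorithm on two objectives.

The third objective creates three difficulties. First, a surface has no linear order, so it does not split into independent subproblems as a curve does. Second, the standard substitutes are too expensive. Halving the error repeatedly takes $\Theta(L)$ phases, and set-cover or sampling arguments typically lose a factor $\log \mathrm{OPT}_\epsilon$, which can also be of order $L$.

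Third, the optimum is unstable. With two objectives, halving $\epsilon$ increases $\mathrm{OPT}_\epsilon$ by only a constant factor [DY]. With three objectives, consider
$$\{(1+\epsilon,1,1)\}\cup\{(1,2^j,2^{m-j}):0\le j\le m\}.$$
Here $\mathrm{OPT}_\epsilon=1$. To cover the $j$th point within $1+\epsilon/2$, a convex combination must use a point whose index is within $3$ of $j$. So $\mathrm{OPT}_{\epsilon/2}\ge m/7$. An algorithm cannot simply aim at a smaller error to gain some room.

**Related Work.** Approximate Pareto sets of size $(m/\epsilon)^{O(1)}$ always exist [PY], and for convex instances the dependence on $m$ can be removed [CLMQZ]. Convex Pareto sets were introduced in [DY], which minimizes the size of the output while allowing polynomially many calls. Adaptive weighted-sum algorithms for three or more objectives appear in [BF, HRT, NRTW]. We know of no published bound on their performance ratio.

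Har-Peled, Jones and Rahul [HJR] classify $n$ given points with respect to a convex body using a separation oracle. In the plane they come within a factor $O(\log^2 n)$ of the best number of queries for the instance. We use their device of querying centerpoints, combined with the Mnets of Mustafa and Ray [MR].

Several other ideas are borrowed. Testing the vertices of the current hypothesis goes back to exact polytope probing [DEY]. Exponential random shifts are from Miller, Peng and Xu [MPX], and our triangulation of polygons is the Dobkin–Kirkpatrick hierarchy [DK]. The metric of Section 5 is a variant of the Hilbert metric, whose role in convex approximation is surveyed in [AM]. Claim 5.4 is a discrete relative of the cap estimates of Bárány and Larman [BL].

**Structure of the paper.** Section 2 gives the model and the results, and Section 3 develops the basic procedures. Section 4 reaches error $2\epsilon$, and Section 5 reaches error $\epsilon$. Section 6 lists open problems.

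## 2 Model and Statement of Results

**Notation.** We assume $0<\epsilon\le 1/10$. We also assume that $m$ exceeds a suitable absolute constant, which can be arranged by enlarging the range. All implied constants are absolute.

### 2.1 Definitions and Background

An instance is a nonempty compact set $\mathcal I\subseteq[2^{-m},2^m]^3$, and all objectives are minimized. A *weight* is a nonzero $w\in\mathbb R^3_+$. The call $\mathrm{Comb}(w)$ returns a point $x\in\mathcal I$ minimizing $x\cdot w$, with ties broken arbitrarily. We call this point the *answer* at $w$. As in [DDY], the cost of an algorithm is its number of calls; other computation is not charged.

For a finite set $S$ define
$$h(w)=\min_{x\in\mathcal I}x\cdot w,\qquad U_S(w)=\min_{x\in S}x\cdot w .$$
Both functions are concave and homogeneous. By separation, $S\subseteq\mathcal I$ is an $\epsilon$-convex Pareto set ($\epsilon$-CP) if and only if $U_S\le(1+\epsilon)h$. We will often use the following bound:
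$$\text{if } h(w)\le1,\text{ then } 0\le x\cdot w\le 2^{2m}\text{ for all }x\in\mathcal I. \tag{1}$$

Up to scaling, the weights form a triangle $\Delta$. We rescale weights whenever convenient; this does not affect convexity of sets. The two-dimensional regions on which $U_S$ is linear are the *faces* of $S$. They are convex polygons and form a planar subdivision of $\Delta$ with $O(|S|)$ edges, including those on $\partial\Delta$.

Fix a smallest $\epsilon$-CP set $S^*$, write $h^*=U_{S^*}$, and triangulate its faces. The resulting $O(\mathrm{OPT}_\epsilon)$ triangles are the *cells*. Each cell $\sigma$ has a point $v_\sigma\in S^*$ with
$$h(w)\le v_\sigma\cdot w\le(1+\epsilon)h(w)\qquad(w\in\sigma). \tag{2}$$
The cells are unknown to the algorithm. By [PY], $\log \mathrm{OPT}_\epsilon=O(L)$.

Suppose calls at $w_1,w_2,\dots$ have been made, starting with the three unit vectors. Let $U$ be $U_S$ for the set $S$ of answers, and let
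$$D(w)=\max\Big\{\textstyle\sum_j\lambda_jh(w_j):\lambda\ge0,\ \sum_j\lambda_jw_j\le w\Big\}.$$
Then $0<D\le h\le U$, and $D$ is concave, homogeneous and continuous. The *gap* at $w$ is $\ln(U(w)/D(w))$. It is known to the algorithm and never increases.

We use the following known results.

* **Mnets** ([MR]; see also [DGM]). For $n$ points in $\mathbb R^3$ and $\mu\ge1$, there are $O(n/\mu)$ subsets, each of size $\Omega(\mu)$, such that every halfspace containing at least $\mu$ of the points contains one of the subsets. A small perturbation extends this to multisets.
* **Sampling.** Unions of $r$ halfspaces in $\mathbb R^3$ have VC-dimension at most $4r$ ([DG]; see also [CKM]). For a family of VC-dimension $V$, a sample of $O((V/\alpha)\log(1/\alpha))$ points meets every member of measure at least $\alpha$, with probability at least $9/10$ [HW, BEHW].
* **Centers.** A finite multiset in $\mathbb R^3$ has a *centerpoint* $c$ in its convex hull: every closed halfspace containing $c$ contains a quarter of the multiset. A planar convex body $Q$ with centroid $c$ satisfies $c-Q\subseteq2(Q-c)$, and each side of a line through $c$ has at most $5/9$ of its area.

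### 2.2 Outline of the Algorithm

The algorithm has four parts.

1. Reach error $O(\epsilon+L^{-2})$ by eliminating finitely many potential counterexamples (Proposition 4.1).
2. Repeatedly replace the current error $\delta$ by $L^{O(1)}\sqrt{\epsilon\delta}$ (Proposition 4.2). After $O(\log L)$ repetitions the error is $L^{O(1)}\epsilon$.
3. Apply Proposition 4.1 again to reach error $2\epsilon$.
4. Reach error $\epsilon$ by locating the remaining violations, sampling them, and covering the sample (Section 5).

### 2.3 Our Results

**Theorem 2.1.** *There is a randomized algorithm that always returns an $\epsilon$-CP set for a three-objective instance and makes $O(\mathrm{OPT}_\epsilon\cdot\log^8L)$ calls in expectation.*

A constant third objective turns a two-objective instance into a three-objective one. So the $\Omega(\log L)$ lower bound of [DDY] applies, and we obtain:

**Corollary 2.2.** *The best performance ratio for three objectives is $\big(\log m+\log\log(1/\epsilon)\big)^{\Theta(1)}$.*

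On the way we prove a smaller exponent for a relaxed error.

**Theorem 2.3.** *There is a randomized algorithm that always returns a $2\epsilon$-CP set and makes $O(\mathrm{OPT}_\epsilon\cdot\log^3L)$ calls in expectation.*

## 3 Basic Procedures

### 3.1 Closing the Gap on a Segment

Our first lemma says that a small gap spreads inside a cell. Define
$$B_\sigma(\theta)=\{w\in\sigma: U(w)>e^\theta\,v_\sigma\cdot w\}.$$
This set is convex because $U$ is concave. It shrinks as calls are made and as $\theta$ grows.

**Lemma 3.1.** *Let $\theta\ge\epsilon$, and suppose the gap is at most $\theta$ on $Z\subseteq\sigma$. Then $B_\sigma(\theta)$ misses $Z$, and the gap is at most $3\theta$ on $\mathrm{conv}(Z)\setminus B_\sigma(\theta)$.*

*Proof.* On $Z$, (2) gives $U\le e^\theta v_\sigma\cdot w$ and $D\ge e^{-\theta-\epsilon}v_\sigma\cdot w$. The second inequality extends to $\mathrm{conv}(Z)$ by concavity. The first holds everywhere in $\sigma\setminus B_\sigma(\theta)$. ∎

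In the next two lemmas, $A$ is a segment of weights for which we know a linear function $g$ with $h\le g\le2h$ on $A$. We normalize so that $g=1$ on $A$.

**Lemma 3.2.** *Let $\tau\ge\epsilon/20$. Suppose $A$ can be cut into $r$ pieces, on each of which $h\le v\le h+\tau$ for some affine function $v$. Without knowing the pieces, we can bring the gap on $A$ down to $8\tau$ with $O(r\log L)$ calls.*

*Proof.* Parametrize $A$ by $[0,1]$. Call $x\cdot w-h(w)$ the *excess* of $x$ at $w$. An answer *settles* an interval if both endpoints have been queried and its excess at both is at most $4\tau$. On a settled interval $U\le D+4\tau$ and $D\ge1/2$, so the gap is at most $8\tau$.

An interval *passes* if the answer at its midpoint settles it. This takes three calls to check. An interval inside a piece passes, since the two excesses sum to at most $2\tau$. By (1), an interval of length at most $\tau2^{-2m}$ also passes.

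Suppose $[a,b]$ does not pass. Mark $b$ and the points $a+2^{-j}(b-a)$ and $b-2^{-j}(b-a)$ for $1\le j\le\lceil\log_2(2^{2m}/\tau)\rceil$. Binary search finds, with $O(\log L)$ calls, consecutive marks $p<q$ such that $[a,p]$ passes and $[a,q]$ does not. If $q=b$, then $[p,b]$ passes and we are done. Otherwise
$$q-a\le2(p-a),\qquad b-p\le2(b-q).$$
Let $x_l$ and $x_r$ be the answers at the midpoints of $[a,p]$ and $[q,b]$. The difference of their linear functions is nondecreasing. So there is $c\in[p,q]$ such that their minimum is given by $x_l$ on $[p,c]$ and by $x_r$ on $[c,q]$, ignoring an interval that is a single point. Query $c$, and recurse on those of $[p,c]$, $[c,q]$, $[q,b]$ that are not settled.

We claim that no recursive interval contains in its interior all the breakpoints between pieces that lie in $(a,b)$. This holds for $[q,b]$, because $[a,q]$ does not pass and so has an interior breakpoint.

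Suppose that $[p,c]$ or $[c,q]$ contains them all. Then $[a,p]$ lies in the first piece of $[a,b]$, the interval $[q,b]$ lies in the last, and $c$ lies in one of the two. Let $v$ belong to the first piece, and let $u$ be the midpoint of $[a,p]$. The affine function $x_l\cdot w-v$ is at least $-\tau$ at $a$ and at most $0$ at $u$. Since $q-u\le3(u-a)$, it is at most $3\tau$ on $[u,q]$. Thus $x_l$ has excess at most $4\tau$ on the part of the first piece in $[p,q]$. The symmetric statement holds for $x_r$. So the smaller of the two excesses is at most $4\tau$ at $p$, $c$ and $q$, and both $[p,c]$ and $[c,q]$ are settled. This proves the claim.

The sets of interior breakpoints of the nonpassing recursive intervals are therefore distinct, nonempty and laminar. There are at most $2r$ of them. ∎

**Lemma 3.3.** *Let $\theta\ge8\epsilon$. Suppose the gap on $A$ is at most $\theta$ outside $r$ closed intervals, each contained in a cell. Without knowing these intervals, we can bring the gap on $A$ down to $3\theta$ with $O(r\log L)$ calls.*

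*Proof.* Consider the components of $\{w\in A:\text{gap}>\theta\}$ that contain a point with gap greater than $3\theta$. Apply Lemma 3.2 with $\tau=\epsilon$ to the closure of each.

Let $J\subseteq\sigma$ be one of the $r$ intervals. At most two of these components contain an endpoint of $J$. Any other component meeting $J$ lies inside $J$ and has gap at most $\theta$ at both ends. By Lemma 3.1 it meets $B_\sigma(\theta)$, while its ends do not. As $B_\sigma(\theta)$ is convex, there is at most one such component. Each component is covered by the intervals that meet it, so the components have at most $3r$ pieces in total. ∎

### 3.2 Verification

Let $S\subseteq\mathcal I$ be finite and nonempty, and let $\lambda>1$. To *test* $w$ is to call $\mathrm{Comb}(w)$. The test *fails* if $U_S(w)>\lambda h(w)$. After a failure we add the answer to $S$, possibly together with one further answer. Nothing is added after a successful test.

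Testing every vertex of the changing subdivision could be wasteful, since one new point can create many vertices. The next lemma avoids this.

**Lemma 3.4.** *There is a procedure that starts with $|S|=n$ and, if it meets $f$ failures in total, stops after $O(n+f)$ tests with $U_S\le\lambda h$ everywhere.*

*Proof.* We work in generations. Let $U'$ be $U_S$ at the start of a generation. On an edge of the subdivision of $U'$, the points where $U_S=U'$ form an interval, the *surviving part* of the edge.

To process the edge, test the left end of its surviving part until a test succeeds or nothing survives. Then do the same at the right end. This uses at most two successful tests. By concavity of $h$, we then have $U'\le\lambda h$ on the whole surviving part.

The first generation processes all edges. Call a vertex of the next subdivision *old* if it lies on the surviving part of an edge of the previous one. An edge with two old endpoints already satisfies the required inequality. The next generation processes only the other edges.

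Suppose a generation had $f'\ge1$ failures, so it created at most $2f'$ new faces. Regard the exterior of $\Delta$ as an old face. A vertex incident to two old faces is old. So a vertex of degree $q$ that is not old has at least $q-2$ incident edges lying between two new faces. By planarity there are $O(f')$ edges between new faces. Also $q\ge3$ except at the corners of $\Delta$. Hence the next generation processes $O(f')$ edges.

After a generation without failures, $U_S\le\lambda h$ holds at every vertex, and by concavity on every face. ∎

**Remark 3.5.** From now on we assume that a number $k\ge\mathrm{OPT}_\epsilon$ is given, and we prove bounds of the form $O(k\log^cL)$. To remove the assumption, try $k=1,2,4,\dots$, ending each run with Lemma 3.4 at the desired error. Abandon a run if one of its steps cannot be carried out, or if it exceeds four times the bound on its expected cost. A completed run is always correct. A run with $k\ge\mathrm{OPT}_\epsilon$ completes with probability at least $3/4$. So the total expected cost is $O(\mathrm{OPT}_\epsilon\log^cL)$.

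### 3.3 Thinning

**Lemma 3.6.** *Let $Y$ be a known multiset of $n$ points in $\mathbb R^3$, and let $\mathcal H$ be an unknown family of halfspaces. Suppose a subroutine, given $c\in\mathrm{conv}(Y)$ lying in some member of $\mathcal H$, deletes all points of $Y$ in some closed halfspace containing $c$. Then, for $r\ge1$, $O(r)$ uses of the subroutine leave at most $n/r$ points in each member of $\mathcal H$.*

*Proof.* Suppose each member contains fewer than $2\mu$ undeleted points. Take an Mnet of the undeleted points with parameter $\mu$, and run the subroutine on a centerpoint of each of its $O(n/\mu)$ sets. A member with at least $\mu$ points contains one of these sets together with its centerpoint, so it loses $\Omega(\mu)$ points. After $O(1)$ such passes, every member has fewer than $\mu$ points.

Start with $\mu=n$ and halve $\mu$ down to $\max(1,n/r)$. The costs form a geometric series with sum $O(r)$. ∎

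One such subroutine is a single call. Let $\mathcal H$ consist of the halfspaces $\{z:v\cdot z\le1\}$ for $v\in S^*$, and let $Y$ consist of weights. If $c$ lies in a member of $\mathcal H$, then its answer $x$ satisfies $x\cdot c\le1$. So we may delete $\{z:x\cdot z\le1\}$. We call this the *primal subroutine*.

## 4 A Bound with Relaxed Error

A *sketch of error $\delta$* is a set $X\subseteq[2^{-m},2^{m+1}]^3$ with $|X|\le\mathrm{OPT}_\epsilon$ and $h\le U_X\le e^\delta h$. Its points need not be feasible.

Suppose we know $S\subseteq\mathcal I$ with $U_S\le e^\delta h$, where $\epsilon\le\delta\le1/2$. Then we obtain a sketch of error $3\delta$ without further calls. Choose a smallest $X'\subseteq[2^{-m},2^m]^3$ with $e^{-\delta}U_S\le U_{X'}\le e^\delta U_S$, and take $X=e^\delta X'$. The size bound holds because $S^*$ is a candidate for $X'$.

### 4.1 Eliminating Counterexamples

**Proposition 4.1.** *Let $\epsilon\le\tau\le1/10$ and $\tau\le\delta\le1$. Suppose that $\delta=1$ or that a sketch of error $\delta$ is known. Then $O(k\log^2(L\delta/\tau))$ calls suffice to find $S\subseteq\mathcal I$ with $U_S\le(1+2\tau)h$.*

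*Proof.* We list finitely many pairs $(z,x)$, each describing a way in which a point $x$ might beat our set at a weight $z$. We then eliminate half of the pairs in each round.

**The pairs.** Let $P$ be the box $[2^{-m-1},2^{m+1}]^3$. If a sketch $X$ is given, intersect the box with $e^{-\delta}(\mathrm{conv}X+\mathbb R^3_+)$. Then $P$ has $O(k)$ vertices and contains $t\mathcal I$ for $1\le t\le2$. Moreover, $h_P(w)=\min_{p\in P}p\cdot w$ satisfies $(1-\delta)h\le h_P\le h$.

Put $\lambda=\tau/(100\delta)$, and triangulate $P$ into $O(k)$ tetrahedra. In each tetrahedron, take all points for which three of the four barycentric coordinates are either $0$ or a power of $1-\lambda$ that is at least $\tau2^{-2m}/1000$. This gives a set $\mathcal X$ of $O(k(L/\lambda)^3)$ points.

For $x\in P$ define the polygon
$$Z_x=\{w\ge0:x\cdot w=1,\ h_P(w)\ge1-\delta-2\tau\}.$$
On $Z_x$ we have $h\ge1-3\delta$. Every $w$ with $x\cdot w=1$ and $h(w)\ge1-2\tau$ belongs to $Z_x$.

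For $x\in\mathcal X$, choose $O(\lambda^{-2})$ points of $Z_x$ that meet every copy $w+\lambda(Z_x-w)$ with $w\in Z_x$. A grid does this once $Z_x$ is affinely mapped between concentric balls of radii $1$ and $2$ in its affine hull. Pair each chosen point $z$ with $x$. There are $O(k(L/\lambda)^5)$ pairs.

Let $S$ be the set of answers so far. Call $x$ *refuted* if some queried $w$ has $x\cdot w\le(1+1.2\tau)h(w)$. A pair $(z,x)$ is *live* if $U_S(z)>1$ and $x$ is not refuted.

**If no pair is live, we are done.** Suppose $U_S(w)>(1+2\tau)h(w)$. Let $x^+$ be $1+1.5\tau$ times a minimizer at $w$. In a tetrahedron containing $x^+$, pick the vertex that is smallest in direction $w$. Round the other three barycentric coordinates down to allowed values, and move the surplus to that vertex. This gives $x\in\mathcal X$ with $x\cdot w\le x^+\cdot w$.

Apart from the coordinates rounded to zero, $x$ has the form $(1-\lambda)x^++\lambda p$ with $p\in P$. Hence, for every weight $w'$,
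$$x\cdot w'\ge\big[(1-\lambda)(1+1.5\tau)+\lambda(1-\delta)-0.01\tau\big]h(w')>(1+1.2\tau)h(w').$$
So $x$ is never refuted.

Scale $w$ so that $x\cdot w=1$. Then $h(w)\ge1/(1+1.5\tau)$, so $w\in Z_x$ and $U_S(w)\ge1+0.4\tau$. By concavity, on $w+\lambda(Z_x-w)$ we have
$$U_S\ge(1-\lambda)(1+0.4\tau)+\lambda(1-3\delta)>1.$$
Thus some pair $(z,x)$ is live.

**Halving the live pairs.** Consider a pair $(z,x)$. If $h^*(z)\le1$, then $z$ lies in one of the at most $k$ halfspaces of the primal subroutine. Otherwise $x\cdot z<h^*(z)$. Then $x$ lies in one of the $O(k)$ halfspaces $\{x:x\cdot w^*<h^*(w^*)\}$, where $w^*$ is a vertex of a cell.

We need a subroutine for this second family. Suppose $c\in P$ and $c\cdot w^*<h^*(w^*)$. Scale so that $c\cdot w^*=1$. Then $h(w^*)>1/(1+\tau)$, so $w^*\in Z_c$ and $Z_c$ is two-dimensional. On $w^*+\lambda(Z_c-w^*)$, concavity gives
$$h\ge\frac1{1+\tau}-3\lambda\delta\ge\frac1{1+1.2\tau}.$$
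Run the center-of-gravity method on $Z_c$. That is, query the centroid $w$ of the remaining polygon, stop if $h(w)\ge1/(1+1.2\tau)$, and otherwise keep only the side on which the linear function of the answer is at least $h(w)$. The copy above is never cut and has relative area $\lambda^2$. So the method stops within $O(\log(1/\lambda))$ calls, and we never allow it more. The weight $w$ that it finds refutes the closed halfspace $\{x:x\cdot w\le(1+1.2\tau)h(w)\}$, which contains $c$.

In a round, apply Lemma 3.6 to the multiset of first components of the live pairs, and then to the multiset of second components. Take $r=O(k)$ equal to twice the total number of halfspaces. This halves the number of live pairs, and leaves none if there were fewer than $r$. So $O(\log(L/\lambda))$ rounds suffice, each with $O(k\log(1/\lambda))$ calls. ∎

### 4.2 Taking the Square Root of the Error

Used alone, Proposition 4.1 loses a power of $\log(1/\epsilon)$. The next proposition removes this loss.

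**Proposition 4.2.** *There is a constant $C_0$ with the following property. Given a sketch of error $\delta$, where $L^{2C_0}\epsilon\le\delta\le6L^{-2}$, an expected $O(k\log^2L)$ calls suffice to find $S\subseteq\mathcal I$ with $U_S\le e^\beta h$, where $\beta=L^{C_0}\sqrt{\epsilon\delta}$.*

*Proof.* We discard all earlier answers and keep only the sketch $X$. Steps 1–3 make the gap small on a fine network of segments. The network is too large to visit, but Lemma 3.1 will handle most of it without calls. Step 4 fills in the holes.

**Step 1: a triangulation that crosses each cell rarely.** Let $n=|X|$. Draw independent exponential variables $Y_x$ of mean $\delta$ for $x\in X$. Condition on all of them being at most $\delta\ln(2n)$, an event of probability at least $1/2$. Take the faces of the set $\{e^{-Y_x}x\}$. On the face of $x$, the function $g(w)=x\cdot w$ satisfies
$$h\le g\le e^{\delta'}h,\qquad\delta'=\delta(1+\ln 2n)=O(\delta L)\le1/10 .$$
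Triangulate each face by repeatedly cutting off every second vertex. This produces $O(L)$ nested convex polygons per face. So any line meets $O(L)$ of the sides and diagonals of a face. Let $\mathcal T$ be the resulting triangulation; it has $O(k)$ edges.

We claim that a fixed side of a cell $\sigma$ meets $O(L^2)$ faces in expectation. Parametrize the side as $w(t)$, $0\le t\le1$, with $v_\sigma\cdot w(t)=1$, and put $a_x(t)=x\cdot w(t)$. Cut $[0,1]$ into two end intervals of length $\epsilon2^{-2m-1}$ and $O(L^2)$ intervals on which $t$ and $1-t$ each vary by a factor of at most $1+1/L$.

Suppose the face of $x$ meets one of these intervals. The affine function $a_x-e^{-\epsilon}$ is nonnegative on $[0,1]$, and it is $O(\delta L)$ somewhere in the interval. Therefore $\ln a_x$ varies by $O(\delta)$ on the interval. On the end intervals the same follows from the bound on the coordinates of $x$. Consequently, at a fixed point $t_0$ of the interval, $\ln a_x(t_0)-Y_x$ is within $c\delta$ of its minimum over $X$, for a constant $c$.

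Before conditioning, an exponential variable satisfies $\Pr[Y\ge y-c\delta]\le e^c\Pr[Y\ge y]$ for all $y$. So $x$ is within $c\delta$ of the minimum with probability at most $e^c$ times its probability of being the minimum. The expected number of such $x$ is thus at most $e^c$, and at most $2e^c$ after conditioning. This proves the claim. It follows that $\partial\sigma$ meets $O(L^3)$ edges of $\mathcal T$ in expectation.

**Step 2: the edges of $\mathcal T$.** Put $\theta_j=9^{j+1}\epsilon$ and $j_1=\lceil3\log_2L\rceil$. In round $j=1,\dots,j_1$, select each edge independently with probability $p_j=2^{j-j_1}$. Apply Lemma 3.3 with $\theta=3\theta_{j-1}$ to each selected edge, which brings its gap down to $\theta_j$. The last round selects every edge.

To bound the cost, consider the intersections of positive length between edges and cells. Only $O(k)$ of them contain an endpoint of the edge. The others are *chords* of their cell. The chords of a cell $\sigma$ are pairwise disjoint. They fall into three families according to the two sides of $\sigma$ that they join. Each family is linearly ordered, and a chord between two others separates them and lies in their convex hull.

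After round $j$, define three *runs* in a family:

* the chords before the first chord selected so far;
* the chords after the last chord selected so far;
* the chords meeting $B_\sigma(\theta_j)$.

Before round $1$, each run is the whole family. By Lemma 3.1, a chord outside these runs has gap at most $3\theta_j$. So in the next round Lemma 3.3 pays only for selected chords in the runs, and for the $O(k)$ intersections containing an endpoint.

Each run consists of consecutive chords; for the third this follows from convexity of $B_\sigma$. In each round a run shrinks to a stretch containing no selected chord. Let $n_j$ be its length before round $j$. A maximal unselected stretch starts at the beginning of the run or just after a selected chord. Hence, given the past,
$$\Pr[n_{j+1}\ge l]\le(1+p_jn_j)e^{-p_jl}.$$
Summing over $l$ and using Jensen's inequality gives
$$\mathbb E[p_{j+1}n_{j+1}]\le2+2\ln\big(1+\mathbb E[p_jn_j]\big).$$
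Step 1 gives $\mathbb E[p_1n_1]=O(1)$, so $\mathbb E[p_jn_j]=O(1)$ for all $j$. Each round therefore costs $O(k\log L)$ calls in expectation.

**Step 3: a logarithmic grid in each triangle.** Normalize each $T\in\mathcal T$ by $g=1$, so that $e^{-\delta'}\le h\le1$ on $T$. Let $t_0,t_1,t_2$ be barycentric coordinates on $T$. Choose a power of two $N=O(L)$ with $2^{-N}\le\epsilon2^{-2m-2}$.

In round $j=0,\dots,\log_2N$, draw the lines $t_i=2^{-a}$ for $i=0,1,2$ and all multiples $a$ of $N/2^j$ in $(0,N]$. Each existing region is convex and receives at most three new segments.

Suppose the boundaries of all existing regions, in all triangles, have gap at most $\theta$. Fix a cell $\sigma$. The convex set $B_\sigma(\theta)$ misses these boundaries, so it lies in one region. At most three regions contain a vertex of $\sigma$ in their interior. For every other region $Q$, the set $\sigma\cap Q$ is the convex hull of $\sigma\cap\partial Q$, and so has gap at most $3\theta$ by Lemma 3.1.

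Thus, on all new segments together, the gap exceeds $3\theta$ only within $O(k)$ intervals, each inside a cell. Lemma 3.3 brings the gap on these segments down to $9\theta$ with $O(k\log L)$ calls.

Call the final regions *patches*. Steps 2 and 3 have $O(\log L)$ rounds, so all patch boundaries have gap at most $\theta_*=L^{O(1)}\epsilon$. Choose $C_0$ so that $\beta\ge10\theta_*$ and $\beta^2\ge10^6\epsilon\delta'$. Note that $\beta\le\delta\le\delta'$.

**Step 4: the interiors of the patches.** Run Lemma 3.4 with $\lambda=e^\beta$, starting from the set $S$ of all answers in Steps 2 and 3. In this step $U$ denotes $U_S$.

Suppose a test fails at $z\in T$. If some $t_i(z)\le2^{-N}$, then by (1) both $U$ and $h$ are within $\epsilon/4$ of their values at a point of $\partial T$, and the test could not fail. So $z$ is interior to a patch $Q$ on which each $t_i$ varies by a factor of at most $2$. Put
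$$\rho=\frac{\beta}{100\delta'},\qquad M=z+\rho(Q-z).$$
As the further answer allowed after a failure, take the answer $x'$ at a uniformly random $z'\in M$. Let $\sigma$ be the cell containing $z'$, and write $B=B_\sigma(\beta/2)$.

*Before the two answers are added, $B$ is nonempty and lies in $Q$.* Let $x$ be the answer at $z$. The affine function $x\cdot w-e^{-\delta'}$ is nonnegative on $T$ and at most $\delta'$ at $z$. Hence it is at most $2\delta'$ on $Q$. Write $z'=(1-\rho)z+\rho y$ with $y\in Q$. Concavity of $U$ gives
$$U(z')-h(z')\ge(1-\rho)\big(U(z)-h(z)\big)+\rho\big(U(y)-x\cdot y\big)\ge0.89\beta-2\rho\delta'=0.87\beta .$$
As $h\le1$ and $\epsilon\le\beta/10$, this and (2) show that $z'\in B$. The set $B$ is convex and misses all patch boundaries, so $B\subseteq Q$.

*With probability at least $1/8$, adding $x'$ makes $B$ empty.* Consider two events:

* $z'$ lies in the copy of $M$ shrunk by $1/2$ about its centroid;
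* $z'$ lies in the copy of $M\cap\sigma$ shrunk by $15/16$ about its centroid.

They have probabilities $1/4$ and $(15/16)^2\ge7/8$, so both hold with probability at least $1/8$. Assume that they do.

The affine function $\psi(w)=x'\cdot w-v_\sigma\cdot w/(1+\epsilon)$ is nonnegative on $\sigma$, and $\psi(z')\le\epsilon$. Its value at the centroid of $M\cap\sigma$ is at least a third of its maximum on that set. By the second event, $\psi\le48\epsilon$ on $M\cap\sigma$.

Now let $w\in B$. If $c$ is the centroid of $Q$, then $Q-Q\subseteq3(Q-c)$. By the first event, $z'+(\rho/6)(w-z')$ therefore lies in $M\cap\sigma$. Hence $\psi(w)\le288\epsilon/\rho\le\beta/4$. This gives $x'\cdot w\le e^{\beta/2}v_\sigma\cdot w$, so $w$ leaves $B$.

Each set $B_\sigma(\beta/2)$ becomes empty at most once. So the expected number of failures is $O(k)$, and Step 4 makes $O(k\log^2L)$ calls in expectation. ∎

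### 4.3 Proof of Theorem 2.3

Apply Proposition 4.1 with $\delta=1$ and $\tau=\max(\epsilon,L^{-2})$. If $\tau=\epsilon$, we are done. Otherwise we obtain a sketch of error $6L^{-2}$.

While the current sketch has error $\delta\ge81L^{4C_0}\epsilon$, apply Proposition 4.2 and form a new sketch. Its error $3\beta$ satisfies $3\beta/\epsilon\le(\delta/\epsilon)^{3/4}$. Since initially $\ln(\delta/\epsilon)=O(L)$, there are $O(\log L)$ repetitions.

Finally, apply Proposition 4.1 with $\tau=\epsilon$ and $\delta=L^{O(1)}\epsilon$. The total expected cost is $O(k\log^3L)$. The set of answers from this last application is a $2\epsilon$-CP set of size $O(k\log^2L)$. ∎

## 5 Removing the Relaxation

Let $S_0$ be the set just constructed, and let $H=U_{S_0}$. Thus $h\le H\le(1+2\epsilon)h$ and $|S_0|=O(k\log^2L)$. A weight is *violated* by $S$ if $U_S(w)>(1+\epsilon)h(w)$. We measure the violated set in a metric adapted to $H$ and halve its size repeatedly.

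### 5.1 A Metric on the Weights

Every ray of weights meets the shell $\Sigma=\{w\ge0:1\le H(w)\le1+2\epsilon\}$. The *slacks* are the affine functions
$$x\cdot w-1+\epsilon\quad(x\in S_0),\qquad w_i+\epsilon2^{-m}\quad(i=1,2,3),\qquad 1 .$$
On $\Sigma$ their values lie between $2^{-O(L)}$ and $2^{O(L)}$. Taking maxima over all slacks $s$, define
$$d(w,w')=\max_s\Big|\ln\frac{s(w')}{s(w)}\Big|,\qquad\|\xi\|_w=\max_s\frac{|s(w+\xi)-s(w)|}{s(w)} .$$

**Lemma 5.1.**

*(a) For constants $R,r>0$, a ball of radius $R$ in $\Sigma$ contains $O(1)$ points at mutual distance at least $r$.*

*(b) For $w\in\Sigma$ and every slack $s$, we have $|s(tw)-s(w)|\le(|t-1|/\epsilon)\,s(w)$. In particular, points of $\Sigma$ on one ray are at distance $O(1)$.*

*(c) If $w\in\Sigma$, $x\in\mathcal I$ and $x\cdot w\le(1+2\epsilon)h(w)$, then $|x\cdot\xi|=O(\epsilon\|\xi\|_w)$ for all $\xi$.*

*(d) There is a constant $0<\gamma\le1/10$ such that, for $x\in\mathcal I$ and $w,w'\in\Sigma$ with $d(w,w')\le\gamma$, the inequality $x\cdot w\le(1+\epsilon/2)h(w)$ implies $x\cdot w'\le(1+\epsilon)h(w')$.*

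*Proof.* On a ball of radius $R$ about $w$, the metric $d$ is within a constant factor of the one given by the norm $\|\cdot\|_w$ on $\mathbb R^3$. So (a) is a volume argument. Part (b) holds because $x\cdot w\ge1$ implies $\epsilon\,x\cdot w\le x\cdot w-1+\epsilon$.

For (c), write $(1+2\epsilon)x=\bar x+\mu$ with $\bar x\in\mathrm{conv}S_0$ and $0\le\mu_i\le2^{m+1}$. Then, for some $c\in[1,7]$, the function $u\mapsto(1+2\epsilon)x\cdot u-1+c\epsilon$ is a nonnegative combination of slacks. Its value at $w$ is $O(\epsilon)$, which proves (c).

For (d), apply (c) to $x$ at $w$ and to a minimizer at $w'$. This gives $x\cdot w'\le x\cdot w+O(\epsilon\gamma)$ and $h(w')\ge h(w)-O(\epsilon\gamma)$. ∎

Fix a maximal $(\gamma/100)$-separated set $\mathcal N\subseteq\Sigma$, called the *net*. For $S_0\subseteq S\subseteq\mathcal I$, let $\Phi(S)$ be the least number of unit balls that cover the violated points of $\Sigma$. This potential does not increase when $S$ grows.

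Triangulate the faces of $S$ and place the triangles on the surface $\{U_S=1\}$, which lies in $\Sigma$. Let $T$ be one of them, with vertices $z_0,z_1,z_2$, and let $g\in S$ be the point of its face. Use homogeneous coordinates $t=(t_0,t_1,t_2)$ on $T$. A slack $s$ takes the value $F_s(t)/F_1(t)$, where
$$F_s(t)=\sum_jt_j\,s(z_j).$$
So a change of $t$ that alters every $F_s$ by a bounded factor moves the point by $O(1)$.

In particular, barycentric coordinates can be rounded to $0$ or to powers of two of size at least $2^{-O(L)}$, moving the point by $O(1)$. Hence the part of $\Sigma$ over $T$ is covered by $O(L^2)$ unit balls. It follows that $\Phi(S_0)=O(kL^3)$.

### 5.2 Locating the Violations

**Lemma 5.2.** *Let $S_0\subseteq S\subseteq\mathcal I$ and $|S|\le kL$. With $O(|S|\log^3L)$ calls we can find $\mathcal M\subseteq\mathcal N$ such that the following hold for some random variable $\zeta$ with $\mathbb E\zeta=O(k)$.*

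*(i) $|\mathcal M|=O(\Phi(S)\log L+\zeta)$.*

*(ii) Outside a union of $O(\zeta)$ unit balls, every violated $y\in\Sigma$ has all net points within distance $\gamma$ of it in $\mathcal M$.*

We prepare the proof with three claims about the triangles $T$.

Let $\Omega_j$ be the set of $t$ for which some slack satisfies $t_js(z_j)\ge0.9F_s(t)$. It is closed under increasing $t_j$ and under decreasing the other coordinates. If $t\notin\Omega_j$, then setting $t_j=0$ changes each $F_s$ by a factor of at most $10$.

The *core* of $T$ consists of the points of $\Omega_0\cap\Omega_1\cap\Omega_2$ whose coordinate ratios are all powers of two. It has $O(L^2)$ points. The *$i$-sector* of $t$ is
$$\{t'\in T: t'_i>0\text{ and } t'_j/t'_i\le t_j/t_i\text{ for }j\ne i\}.$$
A core point is *$i$-anchored* if its whole $i$-sector is violated.

On each side of $T$, *mark* the endpoints and the points whose coordinate ratio is a power of two between $2^{-CL}$ and $2^{CL}$. The constant $C$ is chosen so that the segment between consecutive marks has diameter $O(1)$.

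**Claim 5.3.** *Every violated point of $T$ is within distance $O(1)$ of a violated mark or of an anchored core point.*

*Proof.* Let $x$ be a minimizer at the violated point $t$. The linear form $g\cdot w-(1+\epsilon)x\cdot w=\sum_ja_jt_j$ is positive at $t$. Every point of $T$ where it is positive is violated.

Choose $i$ maximizing $a_it_i$, and double $t_i$. If any term is negative, then at most two are positive. So the form is now positive on the whole $i$-sector. Keep doubling $t_i$ until the point is in $\Omega_i$. Altogether each $F_s$ grows by a factor of at most $20$.

Next, round the other two ratios $t_j/t_i$ down to powers of two, leaving zeros unchanged. The point remains in $\Omega_i$. If it lies in the other two sets $\Omega_j$, it is an anchored core point. Otherwise set an offending $t_j$ to zero, which gives a violated point on a side. The nonviolated points of a side form an interval, so one of the neighboring marks is violated. ∎

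Let $W_{i,u}$ be the set of core points whose $i$-sector contains at most $u$ core points.

**Claim 5.4.** *For $u\ge1$, we have $|W_{i,u}|\le u(3+\ln u)$.*

*Proof.* Give core points the integer coordinates $a=\log_2(t_j/t_i)$ and $b=\log_2(t_l/t_i)$, where $\{i,j,l\}=\{0,1,2\}$. Let $p\in W_{i,u}$ maximize $a$, and let $q\in W_{i,u}$ maximize $b$. Their sectors contain at most $2u$ core points.

Any other $y\in W_{i,u}$ has $a(y)>a(q)$ and $b(y)>b(p)$. Consider the rectangle $[a(q),a(y)]\times[b(p),b(y)]$. It lies in $\Omega_i$ by comparison with $y$, in $\Omega_j$ by comparison with $q$, and in $\Omega_l$ by comparison with $p$. So all its integer points are core points in the sector of $y$. Hence $(a(y)-a(q))(b(y)-b(p))\le u$. At most $u(1+\ln u)$ integer points satisfy this. ∎

**Claim 5.5.** *Distinct core points, of the same triangle or of different triangles, are at distance $\Omega(1)$.*

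*Proof.* Let $y$ be a core point of $T$, and let $y'$ be a core point of any triangle with $d(y,y')\le c$, for a small constant $c$. By Lemma 5.1(c), $g\cdot y'=1+O(c\epsilon)$. By Lemma 5.1(b), the point $y''=y'/(g\cdot y')$ in the plane of $T$ has all slacks within a factor $1+O(c)$ of those of $y$.

Let $r_l$ be the ratio of the $l$th barycentric coordinates of $y''$ and $y$. Let $s_j$ be a slack witnessing $y\in\Omega_j$. Then $s_j(y'')/s_j(y)$ is a weighted average of $r_0,r_1,r_2$ that gives $r_j$ weight at least $0.9$. All three of these averages are $1+O(c)$. By diagonal dominance, each $r_l$ is $1+O(c)$.

For small $c$, the ray of $y'$ thus passes through the interior of $T$, so $y'$ is a core point of $T$. Its coordinate ratios are powers of two close to those of $y$. Hence $y'=y$. ∎

*Proof of Lemma 5.2.* On each side of each triangle, find all violated marks with $O(\log L)$ calls. Binary search does this: the answer at a violated mark identifies a direction in which all marks are violated, and once a nonviolated mark is found, two ordinary binary searches finish.

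Next fix $T$ and $i$. Suppose there are $i$-anchored points. Let $u^*$ be the largest number of core points in the sector of one of them, and let $u$ be the least power of two with $u\ge u^*$. Then $W_{i,u}$ contains all $i$-anchored points. It also contains the $u^*\ge u/2$ violated core points of that largest sector. By Claim 5.4, the fraction of violated points in $W_{i,u}$ is at least $\alpha=c/\log L$, for a constant $c>0$.

For each $T$, each $i$, and each of the $O(\log L)$ relevant powers of two $u$, query $O(\log^2L)$ random points of $W_{i,u}$. *Keep* the set if at least a fraction $\alpha/2$ of them are violated. The decision *errs* if it drops a set with violated fraction at least $\alpha$, or keeps one with violated fraction at most $\alpha/4$. By the Chernoff bound, it errs with probability at most $L^{-5}$.

Let $\zeta$ be $L^2$ times the number of triangles in which some decision errs. Then $\mathbb E\zeta=O(k)$.

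Let $\mathcal M$ consist of the net points within distance $R$ of a violated mark or of a kept set, for a large constant $R$. Property (ii) follows from Claim 5.3, after setting aside the triangles with errors.

For (i), the violated marks contribute $O(\Phi(S))$ net points, and the triangles with errors contribute $O(\zeta)$. In any other triangle, the kept sets are nested for each $i$. Their union is therefore at most $O(\log L)$ times the number of violated core points of that triangle. By Claim 5.5 and Lemma 5.1(a), there are $O(\Phi(S))$ violated core points over all triangles. ∎

### 5.3 Covering the Violations

**Lemma 5.6.** *Let $\mathcal M\subseteq\mathcal N$, and let $\alpha=c'/\log L$ for a constant $c'>0$. With $O(k\log^3L)$ calls we can find $S'$ with $S_0\subseteq S'\subseteq\mathcal I$ such that the following holds with probability at least $9/10$. There is $\mathcal M'\subseteq\mathcal M$ with $|\mathcal M'|\le\alpha|\mathcal M|$ such that every $y$ with $H(y)=1+\epsilon$ that is violated by $S'$ lies within distance $\gamma$ of a net point outside $\mathcal M\setminus\mathcal M'$.*

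*Proof.* For $w\in\mathcal M$ put $z(w)=w/((1+\epsilon)h(w))$. Then $w$ is not violated by a set $G$ exactly when $x\cdot z(w)\le1$ for some $x\in G$. In particular, the halfspaces of the primal subroutine cover all the points $z(w)$.

Query $\lceil k\log^2L\rceil$ random points of $\mathcal M$, which reveals their images $z(w)$. (If $\mathcal M$ is empty, skip the sampling.) Apply Lemma 3.6 to these images with the primal subroutine and $r=2k$. Each application halves the number of undeleted points, and deletes all of them once fewer than $2k$ remain. So the subroutine produces a set $G$ of $O(k\log\log L)$ answers that violates no sampled point.

Let $\mathcal M'$ be the set of points of $\mathcal M$ violated by $G$. Their images lie outside a union of $|G|$ halfspaces that contains the sample. Such unions, and their complements, have VC-dimension $O(k\log\log L)$. By the sampling theorem, $|\mathcal M'|\le\alpha|\mathcal M|$ with probability at least $9/10$.

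Now consider the $O(k\log^2L)$ edges of the subdivision of $S_0\cup G$. Normalize an edge by $U_{S_0\cup G}=1$. Then $h$ is concave on it, with values in $[1-2\epsilon,1]$. So the edge can be cut into $O(1)$ pieces on which $h$ varies by at most $\epsilon/20$. Apply Lemma 3.2 with $\tau=\epsilon/20$ to every edge. Let $S'$ consist of $S_0\cup G$ and all the resulting answers. Then $U_{S'}\le(1+\epsilon/2)h$ on all these edges, including those on $\partial\Delta$.

Let $y$ be violated by $S'$, with $H(y)=1+\epsilon$, and let
$$E=\{y+\xi:\|\xi\|_y\le\gamma/2\}.$$
All points of $E$ are within distance $\gamma$ of $y$ and satisfy $1\le H\le1+2\epsilon$. By Lemma 5.1(d), $E$ misses the cones over all the edges. Being convex, $E$ therefore lies in the cone over a single face of $S_0\cup G$, say the face of $g$. In particular $E\subseteq\Sigma$.

Every point of $E$ is within distance $\gamma/100$ of the net. So every open halfspace with $y$ on its boundary contains a net point of $E$. Hence $y\in\mathrm{conv}(\mathcal N\cap E)$.

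The function $g\cdot w-(1+\epsilon)h(w)$ is convex and is positive at $y$. So it is positive at some net point of $E$. That point is violated by $S_0\cup G$, and hence it is not in $\mathcal M\setminus\mathcal M'$. ∎

### 5.4 Proof of Theorem 2.1

Start with $S=S_0$. In each round, compute $\mathcal M$ by Lemma 5.2, compute $S'$ by Lemma 5.6, and replace $S$ by $S\cup S'$.

Suppose Lemma 5.6 succeeds, and let $y$ be violated after the round, normalized by $H(y)=1+\epsilon$. Then $y$ was also violated before the round. So it lies either in one of the $O(\zeta)$ exceptional balls or within distance $\gamma$ of $\mathcal M'$. By Lemma 5.1(a,b), the new potential is $O(\alpha|\mathcal M|+\zeta)$. For small enough $c'$, this is at most $\Phi(S)/4+O(\zeta)$. If Lemma 5.6 does not succeed, the potential does not increase. Hence
$$\mathbb E[\Phi(S\cup S')\mid S]\le\Phi(S)/2+O(k).$$
Since $\Phi(S_0)=O(kL^3)$, after $O(\log L)$ rounds we have $\mathbb E\,\Phi(S)=O(k)$.

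Throughout these rounds $|S|=O(k\log^4L)$, which is at most $kL$. Each round makes $O(k\log^7L)$ calls, so the rounds make $O(k\log^8L)$ calls in total.

Finally, run Lemma 3.4 with $\lambda=1+\epsilon$. By Lemma 5.1(d), the answer to a failed test removes all violations within distance $\gamma$ of the tested point. The failed points are thus $\gamma$-separated violated points of $\Sigma$, and there are $O(\Phi(S))$ of them. This step makes $O(k\log^4L)$ calls in expectation and ends with an $\epsilon$-CP set. Remark 3.5 completes the proof. ∎

## 6 Conclusions and Open Problems

For three objectives, the best performance ratio in the weighted-sum model is polynomial in $\log m+\log\log(1/\epsilon)$. This holds for arbitrary instances and at the exact error $\epsilon$.

We have not determined the exponent, which lies between $1$ and $8$. It would be interesting to know whether $O(\log L)$ is attainable, and whether randomization is needed. Our analysis assumes an exact $\mathrm{Comb}$ routine and counts only calls. A version for approximate routines, and an implementation in polynomial time, remain to be worked out.

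With four or more objectives, a polytope with $k$ vertices can have of order $k^2$ or more facets, and our uses of planarity fail. A natural question is whether a doubly logarithmic overhead is still possible there when the cost is compared with the total number of faces of an approximating polytope.
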